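\documentclass[11pt]{article}
\usepackage[ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\open}{\mathsf{open}}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}

\title{Individually Fair Prophet Inequalities from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Candidates with independent random values are interviewed one at a time, and
each must be hired or dismissed on the spot. Arsenis and Kleinberg showed that
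an interviewer who knows the distributions can collect half of the expected
maximum while giving every candidate a chance of being hired that depends on
their value alone, and on neither their identity (IIF) nor their arrival time
(TIF). For unknown distributions they obtained a factor of $1/9$ from two
samples per distribution, and asked whether one sample allows any constant.

We give a comparison-based stopping rule that uses $k$ samples per
distribution, is exactly IIF and TIF, and is $\frac{k}{2k+1}$-competitive. This
is $1/3$ for one sample and $2/5$ for two, and the theorem for known
distributions follows as $k\to\infty$. The rate is optimal: every IIF rule with
$k$ samples falls short of $1/2$ by $\Omega(1/k)$. Among comparison-based IIF
rules our ratio is exactly optimal for $k\le3$, and for no $k$ can such a rule
beat what ours achieves with one more sample. When $r$ candidates may be hired,
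we give an IIF and TIF rule that uses one sample and is
$(1-\sqrt{2/r}-1/r)$-competitive. A loss of this order is unavoidable even for
unfair rules that know the distributions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two equally qualified applicants can reasonably expect the same chance of
getting a job. Arsenis and Kleinberg \cite{AK22} brought this expectation to
optimal stopping through two constraints, \emph{identity-independent fairness}
(IIF) and \emph{time-independent fairness} (TIF). Their main theorem is that a
stopping rule can obey both and still earn half as much as a prophet who sees
all values in advance.

The constant $1/2$ cannot be raised, even without fairness. The room for
improvement lies in the hypotheses. The rule of \cite{AK22} comes from a linear
program that contains the exact probability of every value of every candidate,
and it relies on those numbers to be fair as well as to be profitable. Without
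fairness, one sample from each distribution is as good in the worst case as
complete knowledge \cite{RWW20}. The next two examples show how known optimal
single-sample rules treat individuals.

\begin{example}\label{ex:time}
The rule of \cite{RWW20} hires the first candidate who beats all the samples.
Take two candidates whose values are uniform on $[0,1]$. A candidate of value
$x$ is hired with probability $x^2$ if interviewed first, and with probability
$\frac23x^3$ if interviewed second.
\end{example}

\begin{example}\label{ex:identity}
The rule of \cite{ABH26} hires each candidate, given their value, with half the
probability that the prophet does. Arrival times are then irrelevant, but
identities are not. If $X_1$ is uniform on $[0,1]$ and $X_2$ is uniform on
$[0,2]$, a value $x\le1$ leads to a hire with probability $x/4$ for
candidate~1 and $x/2$ for candidate~2.
\end{example}

The best sample-based guarantee we know of under both constraints is $1/9$, with
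two samples per distribution \cite{AK22}. This leaves three questions.

\begin{enumerate}
\item {\bf Can the fair prophet inequality do without knowledge of the
distributions?} In Section~\ref{sec:competitive} we show that $k$ samples per
distribution give a $\frac{k}{2k+1}$-competitive rule that is exactly IIF and
TIF (Theorem~\ref{thm:main}). The case $k=1$ answers the open question of
\cite{AK22}, the case $k=2$ raises $1/9$ to $2/5$, and their main theorem is
the limit $k\to\infty$. The rule runs in linear time and does not need discrete
distributions.

\item {\bf How many samples does fairness cost?} In
Section~\ref{sec:characterization} we characterize the IIF rules that use $k$
samples, and in Section~\ref{sec:impossibility} we deduce that none has ratio
above $\frac12-\frac1{192k}$. Hence $\Theta(1/\eps)$ samples are necessary and
sufficient for the ratio $\frac12-\eps$. By Example~\ref{ex:identity}, TIF alone
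has no such cost. For comparison-based rules we obtain the much closer bounds of
Table~\ref{tab:results}.

\item {\bf Does the loss vanish when there are many openings?} In
Section~\ref{sec:multi} we allow $r$ hires, and obtain the ratio
$1-\sqrt{2/r}-1/r$ under both constraints from a single sample. The optimal ratio
with known distributions and no fairness constraint is $1-\Theta(1/\sqrt r)$
\cite{HKS07,AKW14}.
\end{enumerate}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
Samples per distribution & $1$ & $2$ & $3$ & $k\ge4$\\ \hline
IIF and TIF rule of \cite{AK22} & open & $1/9$ & $1/9$ & $1/9$\\
IIF and TIF rule of this paper & $1/3$ & $2/5$ & $3/7$ & $\frac{k}{2k+1}$\\
Upper bound for comparison-based IIF rules & $1/3$ & $2/5$ & $3/7$ &
$\frac{k+1}{2k+3}$
\end{tabular}
\caption{Competitive ratios for one hire, against an unconstrained prophet.}
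\label{tab:results}
\end{table}

\subsection{Related Work}

Prophet inequalities originate in \cite{KS77}, and their study under sample
access in \cite{AKW14}, which gives a single-sample ratio of $1-O(1/\sqrt r)$
for $r$ hires without fairness. From \cite{AKW14,RWW20} we take the device of
conditioning on the unordered set formed by a candidate's value and samples.

The closest work is \cite{AK22}, whose definitions we use. The report
\cite{MSWZ23} makes their rule for known distributions explicit and discusses a
linear program aimed at several hires. Group fairness is treated in
\cite{CCDN21}, while \cite{DFM26,HMP26} put fairness in the objective.

Our algorithms build on three recent ideas. First, Aminian, Niazadeh and Nuti
\cite{ANN26} make the outcome of contention resolution independent of the
arrival order by maintaining a stationary distribution, when the probabilities
are known. Second, Singla's algorithm for the matroid secretary problem and the
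single-sample matroid prophet inequality of Abdi, Banihashem, Hajiaghayi and
Mittal, both presented in \cite{ABH26}, update a stored sample by reversible or
exchangeable moves that preserve its law. Our fairness proofs use this method
with different states and moves. Third, Dughmi, Livanos and Nuti \cite{DLN26}
obtain contention resolution schemes from samples. They use a random starting
time for one item and, adapting \cite{DW24}, a random allowance of order
$\sqrt r$ for $r$ items. Both devices have counterparts below. Their schemes are
told which elements are active, with a promise on the expected number of active
elements. Here the samples must also determine who qualifies, and the hiring
probabilities must be equal at every value on every instance.

\section{Preliminaries}\label{sec:prelim}

There are $n$ candidates with independent values $X_i\sim\F_i$, non-negative and
of finite mean. Candidate $\pi(t)$ arrives at time $t$, where the permutation
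$\pi$ is fixed before anything is drawn. A \emph{$k$-sample rule} does not know
the $\F_i$. It receives an $n\times k$ table $Y$ with entries
$Y_{i\ell}\sim\F_i$, independent of one another and of the values. It then sees
the identity and value of each arriving candidate and decides irrevocably,
possibly at random, whether to hire. Until Section~\ref{sec:multi} it may hire
at most once, and we assume $n\ge2$, since a lone candidate can always be hired.

We write $\ALG$ for the total value hired and $\OPT_r$ for the expected sum of
the $r$ largest $X_i$. A rule for $r$ hires is \emph{$\rho$-competitive} if
$\E[\ALG]\ge\rho\OPT_r$ for all $n$, all distributions and all orders. It is
\emph{comparison-based} if it uses values and samples only through the outcomes
of pairwise comparisons. Such a rule may still use identities and times. The
sample-based rules of \cite{AK22,RWW20,ABH26} are all comparison-based.

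Our algorithms break ties by attaching an independent uniform priority in
$[0,1]$ to each value and each sample. When analyzing them we may therefore
treat all these numbers as distinct, and the $k+1$ numbers belonging to one
candidate remain i.i.d. For a table $C$, let
\[
R(x,C)=\text{the number of entries of $C$ that are larger than $x$}.
\]
In expressions such as $\Pr[R(x,Y)\le k]$, the number $x$ carries a fresh
priority. We denote by $C[c\gets x]$ the table obtained by writing $x$ in cell
$c$ of $C$.

\section{Fairness with Unknown Distributions}\label{sec:fairness}

A sample-based rule has to be fair whichever instance it faces. As in
\cite{AK22}, the probabilities below are taken over the samples, the other
candidates' values and the rule's own randomness.

\begin{definition}[IIF and TIF \cite{AK22}]
A $k$-sample rule is \emph{IIF} if, for all distributions and every order, there
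is a function $p$ such that $\Pr[\text{hire } i\mid X_i=x]=p(x)$ for every $i$
and $\F_i$-almost every $x$. It is \emph{TIF} if, for all distributions, there
is a function $p$ such that $\Pr[\text{hire } i\mid X_i=x]=p(i,x)$ for every
order, every $i$ and $\F_i$-almost every $x$.
\end{definition}

We give $\Pr[\text{hire } i\mid X_i=x]$ a meaning for every $x$ by running the
rule with $X_i$ set to $x$. Our algorithms satisfy both identities for every
$x$, and need not know the order in advance. Our impossibility results assume
only IIF, only on finitely supported instances, and only for one order that is
known in advance.

\section{A Characterization of Fair Sample-Based Rules}
\label{sec:characterization}

With known distributions, the IIF Structural Lemma of \cite{AK22} says that a
function $p$ can be realized in the order $1,\dots,n$ exactly when
$p(x)+\sum_{s<n}\E[p(X_s)]\le1$ for all $x$. We show that a sample-based rule
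must satisfy a conditional form of this inequality.

Fix the order $1,\dots,n$. Let $g_t(x;X_{<t},Y)$ be the probability, over the
rule's randomness only, that it hires candidate $t$ when $X_t=x$, the earlier
values are $X_{<t}$ and the samples are $Y$. Call $g(x,Y)=g_1(x;Y)$ the
\emph{first-step function}. We may assume that $g$ is \emph{row-symmetric}, that
is, unchanged by permuting the entries within a row of $Y$. Indeed, shuffling
each row before starting preserves fairness, performance and the property of
being comparison-based.

A \emph{$t$-record} is a tuple $D=(P_1,\dots,P_n)$ of multisets of non-negative
numbers, with $|P_j|=k+1$ for $j<t$ and $|P_j|=k$ for $j\ge t$. We write $\E_D$
for the expectation when each $P_j$ is listed in an independent, uniformly random
order to give $(X_j,Y_{j1},\dots,Y_{jk})$ if $j<t$, and $(Y_{j1},\dots,Y_{jk})$
if $j\ge t$. On any instance, the numbers seen before time $t$ determine a
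$t$-record $D$, and $\E_D$ is the conditional expectation given that record.

\begin{lemma}[Structural Lemma for Samples]\label{lem:structure}
Let $g$ be a measurable row-symmetric function with values in $[0,1]$. Then $g$
is the first-step function of a rule that is IIF on all finitely supported
instances, in the order $1,\dots,n$, if and only if
\begin{equation}\label{eq:structure}
\E_D\Big[g(x,Y)+\sum_{s<t}g(X_s,Y)\Big]\le1
\qquad\text{for all $t\in[n]$, all $t$-records $D$ and all $x\ge0$.}
\end{equation}
Every such rule satisfies $\Pr[\text{hire } t\mid X_t=x]=\E[g(x,Y)]$ for all $t$
and $x$.
\end{lemma}

\begin{proof}
Consider the statement
\begin{equation}\label{eq:match}
\E_D[g_t(x;X_{<t},Y)]=\E_D[g(x,Y)]
\qquad\text{for all $t$-records $D$ and all $x\ge0$.}
\end{equation}
Suppose that it holds at all times $s<t$, and let $D$ be a $t$-record.
Conditioning $\E_D$ on $X_s,\dots,X_{t-1}$ gives $\E_{D'}$, where $D'$ is the
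$s$-record obtained by deleting these values from $P_s,\dots,P_{t-1}$. Applying
\eqref{eq:match} to $D'$ with $x=X_s$ and averaging, we get
\begin{equation}\label{eq:past}
\E_D[g_s(X_s;X_{<s},Y)]=\E_D[g(X_s,Y)]\qquad\text{for all } s<t.
\end{equation}

For the ``only if'' direction, fix $t$, $D$ and $x$, and a finite set $S$
containing $x$ and all numbers in $D$. For probability mass functions
$f_1,\dots,f_n$ with support exactly $S$, the IIF property for candidates $1$
and $t$ reads
\[
\E\big[g_t(x;X_{<t},Y)-g(x,Y)\big]=0 .
\]
Expand the left side as a sum over the outcomes of $(X_{<t},Y)$. The rule does
not depend on the $f_j$, so this is a polynomial in the variables $f_j(v)$. It
is homogeneous in each block $f_j$, of degree $k+1$ for $j<t$ and degree $k$ for
$j\ge t$. By homogeneity it vanishes whenever all variables are positive, so all
of its coefficients are zero.\footnote{This is the classical argument for the
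uniqueness of symmetric unbiased estimators \cite{Hal46}.} The coefficient of
$\prod_j\prod_{v\in P_j}f_j(v)$ is a positive multiple of
$\E_D[g_t(x;X_{<t},Y)-g(x,Y)]$. This proves \eqref{eq:match} for every $t$, and
hence \eqref{eq:past}. Since at most one candidate is hired,
\[
g_t(x;X_{<t},Y)+\sum_{s<t}g_s(X_s;X_{<s},Y)\le1
\]
holds pointwise. Taking $\E_D$ gives \eqref{eq:structure}. Averaging
\eqref{eq:match} over the record gives the last assertion of the lemma.

For the ``if'' direction, put $Q(D)=1-\sum_{s<t}\E_D[g(X_s,Y)]$. On reaching time
$t$ with record $D$ and seeing $x$, hire with probability $\E_D[g(x,Y)]/Q(D)$,
where $0/0=0$. This is a probability by \eqref{eq:structure}, and at $t=1$ it
equals $g(x,Y)$ by row symmetry. If \eqref{eq:match} holds before time $t$, then
by \eqref{eq:past} the rule reaches time $t$ with probability $Q(D)$ given $D$.
So \eqref{eq:match} holds at time $t$. By induction it holds at all times, and
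averaging over the record shows that the rule is IIF.
\end{proof}

\section{A Competitive Fair Rule}\label{sec:competitive}

We now state our main result.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is a comparison-based $k$-sample rule such that, for all
distributions, all orders, all $i$ and all $x$,
\begin{equation}\label{eq:p}
\Pr[\text{hire } i\mid X_i=x]=\frac{k}{2k+1}\cdot\Pr[R(x,Y)\le k].
\end{equation}
The rule is IIF and TIF, and
$\E[\ALG]\ge\frac{k}{2k+1}\cdot\E[\max_iX_i]$.
\end{theorem}

The event in \eqref{eq:p} is that $x$ beats the $(k+1)$-st largest sample. We
first show that the candidates who pass this test are together worth at least as
much as the prophet's choice. We then show how to realize \eqref{eq:p} online.

\subsection{The Value Above a Sample Threshold}

\begin{lemma}\label{lem:value}
For every integer $0\le h\le n$,
\[
\sum_{i=1}^n\E\big[X_i\cdot\ind[R(X_i,Y)\le hk]\big]\ge\OPT_h .
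\]
\end{lemma}

\begin{proof}
Fix a cell $(i,\ell)$ and let $Y'=Y[(i,\ell)\gets X_i]$. The pairs $(X_i,Y)$ and
$(Y_{i\ell},Y')$ have the same law, and $R(Y_{i\ell},Y')\le R(Y_{i\ell},Y)+1$.
Therefore
\[
\E\big[X_i\cdot\ind[R(X_i,Y)\le hk]\big]\ge
\E\big[Y_{i\ell}\cdot\ind[R(Y_{i\ell},Y)\le hk-1]\big].
\]
Average over $\ell$ and sum over $i$. The right side becomes $1/k$ times the
expected sum of the $hk$ largest entries of $Y$. That sum is at least the total
obtained by taking the $h$ largest entries of each of the $k$ columns, and each
column is distributed as $(X_1,\dots,X_n)$.
\end{proof}

\subsection{The Stopping Rule}

Call a cell of a table \emph{leading} if it holds one of the $k+1$ largest
entries. Algorithm~\ref{alg:main} keeps a table $C$, initially $Y$, and a marker
$z$. Either the position is open, or the marker sits on a leading cell and
hiring is suspended. When the owner of the marked cell arrives, the position may
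reopen.

\begin{algorithm}[h]
\caption{Fair $k$-sample stopping rule}\label{alg:main}
\DontPrintSemicolon
$C\gets Y$.\;
Let $z$ be $\open$ with probability $\frac{k}{2k+1}$, and each leading cell of
$C$ with probability $\frac1{2k+1}$.\;
\For{$t=1,\dots,n$}{
  $i\gets\pi(t)$; inspect $X_i$.\;
  \uIf{$z=\open$ and $R(X_i,C)\le k$}{
    {\bf Hire} $i$.\;
    Draw $\ell\in[k]$ uniformly; set $C_{i\ell}\gets X_i$ and
    $z\gets(i,\ell)$.\;
  }
  \uElseIf{$z=(i,\ell)$ for some $\ell$}{
    {\bf Reject} $i$. Let $y=C_{i\ell}$ and $C'=C[(i,\ell)\gets X_i]$.\;
    \lIf{$R(y,C')\le k$}{set $C\gets C'$ and $z\gets\open$}
  }
  \Else{{\bf Reject} $i$.\;}
}
\end{algorithm}

After a hire the marker lies in the row of a candidate who has already arrived,
so it never moves again. The rule therefore hires at most once, and the updates
after a hire serve only the analysis. In effect the rule waits until a random
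time and then applies one fixed threshold. It can be run in $O(nk)$ time.

The reopening test asks whether the evicted sample $y$ would be hired if it
arrived at an open position with table $C'$. This makes reopening the exact
reverse of hiring, which gives the following invariant.

\begin{lemma}\label{lem:stationary}
Before each arrival, $C$ has the same law as $Y$, and the event $z=\open$ has
probability $\frac{k}{2k+1}$ and is independent of $C$.
\end{lemma}

\begin{proof}
Condition on the unordered sets $P_i=\{X_i,Y_{i1},\dots,Y_{ik}\}$ for all
$i\in[n]$. An \emph{arrangement} is a pair $(V,C)$, consisting of a vector and a
table, such that $(V_i,C_{i1},\dots,C_{ik})$ lists $P_i$ for every $i$. The pair
$(X,Y)$ is a uniformly random arrangement. Start with $V=X$, and whenever the
algorithm overwrites a cell in row $i$, put the evicted entry in $V_i$. Then
$(V,C)$ is always an arrangement, and $V_i=X_i$ when $i$ arrives. Overwriting
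cell $(i,\ell)$ amounts to swapping $V_i$ with $C_{i\ell}$.

A \emph{state} is a triple $(V,C,z)$ in which $(V,C)$ is an arrangement and $z$
is either $\open$ or a leading cell of $C$. Give weight $k$ to the states with
$z=\open$ and weight $1$ to the others. The states with a given arrangement have
total weight $2k+1$, so the initial state is distributed in proportion to weight.
We claim that processing any candidate $i$ preserves this distribution.

Call a state $s=(V,C,\open)$ a \emph{center} if $R(V_i,C)\le k$. For $\ell\in[k]$,
its \emph{leaf} $s_\ell$ is obtained by swapping $V_i$ with $C_{i\ell}$ and
setting $z=(i,\ell)$. The entry swapped into the table has at most $k$ entries
above it, so $s_\ell$ is a state. A leaf determines its center, since the marker
says which swap to undo. Hence the sets $\{s,s_1,\dots,s_k\}$ for different
centers are disjoint.

From a center, the algorithm moves to each of its leaves with probability $1/k$.
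From a state with $z=(i,\ell)$, it reopens exactly when the swapped arrangement
$(V',C')$ satisfies $R(V'_i,C')\le k$. This says that the current state is a leaf
of the center $(V',C',\open)$, and the algorithm then moves to that center. All
other states stay where they are. Thus each center sends weight $1$ to each of
its $k$ leaves and receives weight $1$ from each of them, which proves the claim.

It follows that before each arrival $(V,C)$ is a uniformly random arrangement,
and $z=\open$ with probability $\frac{k}{2k+1}$ given $(V,C)$. Averaging over the
sets $P_i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(C,z)$ be the table and marker just before $i$ arrives. They are determined
by the samples, the earlier values and the earlier coin flips, so they are
independent of $X_i$ and its priority. Candidate $i$ is hired exactly when
$z=\open$ and $R(X_i,C)\le k$. Lemma~\ref{lem:stationary} now gives
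\eqref{eq:p}. Neither $i$ nor $\pi$ appears on the right side of \eqref{eq:p}, so
both fairness properties hold. Finally, as $X_i$ is independent of $Y$,
\[
\E[\ALG]=\frac{k}{2k+1}\sum_{i=1}^n\E\big[X_i\cdot\ind[R(X_i,Y)\le k]\big]
\ge\frac{k}{2k+1}\OPT_1
\]
by Lemma~\ref{lem:value} with $h=1$.
\end{proof}

In Example~\ref{ex:time}, the rule with $k=1$ hires a candidate of value $x$ with
probability $(2x-x^2)/3$, whether they come first or second.

\paragraph{Known distributions as a limit.}
Theorem~\ref{thm:main} implies the fair prophet inequality of \cite{AK22}. Fix an
instance with finite support and let $p_k(x)$ be the right side of \eqref{eq:p}.
An order in which $i$ comes last shows that
$p_k(x)+\sum_{j\ne i}\E[p_k(X_j)]\le1$. Any limit point $p$ of the sequence
$(p_k)$ on the support satisfies the same inequalities, together with
$\sum_i\E[X_i\,p(X_i)]\ge\frac12\OPT_1$. As in \cite{AK22}, the function $p$ is
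realized in every order by hiring, on reaching time $t$ and seeing $x$, with
probability $p(x)/(1-\sum_{s<t}\E[p(X_{\pi(s)})])$.

\section{Impossibility Results}\label{sec:impossibility}

The ratio in Theorem~\ref{thm:main} equals $\frac12-\frac1{4k+2}$. We first show
that a loss of order $1/k$ is forced on every IIF rule. Throughout this section
the order is $1,\dots,n$, and $g$ is the first-step function of the rule under
consideration.

\begin{theorem}\label{thm:general}
If a $k$-sample rule is IIF and $\rho$-competitive on all finitely supported
instances with three candidates, then
\[
\rho\le\frac12-\frac1{192k}.
\]
\end{theorem}

\begin{proof}
Put $\delta=\frac12-\rho$. Consider an instance with $X_1,X_2\in\{0,3,4\}$ and
$X_3\equiv0$. Let $p(x)=\E[g(x,Y)]$. By Lemma~\ref{lem:structure}, the
probability of hiring one of the first two candidates is
$T=\E[p(X_1)]+\E[p(X_2)]$. We claim that
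\begin{equation}\label{eq:two}
p(4)+T\le1\qquad\text{and}\qquad T\le1-\rho .
\end{equation}
The first inequality is \eqref{eq:structure} for $t=3$, averaged over the record.
For the second, change $X_3$ to be $\eps^{-2}$ with probability $\eps$ and $0$
otherwise. Its samples are all zero with probability at least $1-k\eps$, so the
rule reaches candidate~3 with probability at most $1-T+k\eps$. It earns at most
$4+(1-T+k\eps)/\eps$, while the prophet earns at least $1/\eps$. Letting
$\eps\to0$ gives $\rho\le1-T$.

Let $\eta=\frac1{4k}$ and $\sigma=(1-\eta)^k\ge\frac34$. Let $Y^\circ$ be the
table whose first row is all $4$ and whose other rows are all $0$, and let
$q=g(3,Y^\circ)$. In each of the following two instances $Y=Y^\circ$ with
probability $\sigma$. The first needs $q$ to be small and the second needs it to
be large.

\emph{First instance.} Let $X_1\equiv4$, and let $X_2$ be $3$ with probability
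$\eta$ and $0$ otherwise. Here $p(3)\ge\sigma q$ and $T\ge p(4)+\eta p(3)$. The
prophet earns $4$, so by \eqref{eq:two},
\[
4\rho\le4p(4)+3\eta p(3)\le4T-\eta p(3)\le4(1-\rho)-\eta\sigma q .
\]
Hence
\begin{equation}\label{eq:first}
8\delta\ge\eta\sigma q\ge0 .
\end{equation}

\emph{Second instance.} Let $X_1$ be $3$ with probability $\eta$ and $4$
otherwise, and let $X_2\equiv0$. Write $p(3)=\frac12-\zeta$. Since
$p(3)\le\sigma q+1-\sigma$, we have $\zeta\ge\sigma-\frac12-\sigma q$. We claim
that $4\delta\ge\eta\zeta$. If $\zeta\le0$, this follows from \eqref{eq:first},
so suppose that $\zeta>0$. By \eqref{eq:two} we have
$(2-\eta)p(4)+\eta p(3)\le1$, that is, $p(4)\le\frac12+\frac{\eta\zeta}{2-\eta}$.
The prophet earns $4-\eta$. Using $\frac{4(1-\eta)}{2-\eta}\le2$, we obtain
\[
\rho(4-\eta)\le4(1-\eta)p(4)+3\eta p(3)
\le\frac{4-\eta}{2}+2\eta\zeta-3\eta\zeta .
\]
Thus $\eta\zeta\le(4-\eta)\delta\le4\delta$, as claimed. In either case,
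\begin{equation}\label{eq:second}
4\delta\ge\eta\big(\sigma-\tfrac12-\sigma q\big).
\end{equation}

Adding \eqref{eq:first} and \eqref{eq:second} gives
$12\delta\ge\eta(\sigma-\frac12)\ge\frac1{16k}$.
\end{proof}

For comparison-based rules, the full strength of Lemma~\ref{lem:structure} gives
a bound that matches Theorem~\ref{thm:main} up to one sample.

\begin{theorem}\label{thm:ordinal}
If a comparison-based $k$-sample rule is IIF and $\rho$-competitive on all
finitely supported instances, then $\rho\le\frac{k+1}{2k+3}$. If moreover
$k\le3$, then $\rho\le\frac{k}{2k+1}$.
\end{theorem}

\begin{proof}
Fix $n\ge3$. Suppose that $x$ and the entries of $Y$ are distinct, and that $x$
and all of row~1 lie above the $k(n-1)$ entries in the other rows. Since $g$ is
comparison-based and row-symmetric, $g(x,Y)$ then depends only on the number $j$
of entries of row~1 above $x$ and on the relative order of those $k(n-1)$
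entries. For $0\le j\le k$, let $a_j\in[0,1]$ be its average over a uniformly
random relative order, and let $\bar a=\frac1{k+1}\sum_{j=0}^ka_j$.

We first show that $\rho\le\bar a$. Let $\F_1$ be uniform on $M$ points of
$(1,1+\frac1M)$, and let the other distributions be uniform on $M$ points of
$(0,\frac1M)$. As $M\to\infty$, the probability of a tie tends to zero. Given
that there is no tie, the rank of $X_1$ relative to row~1 and the relative order
of the other rows are uniform and independent. So $\E[\ALG]\le\bar a+o(1)$, while
the prophet earns at least $1$.

Next we apply \eqref{eq:structure} with $t=n$. Let $P_1$ consist of $k+1$
distinct numbers in $(1,2)$. Draw all other numbers of the record independently
and uniformly from $(0,1)$, and average the inequality over them. For
$0\le j\le k+1$, choose $x>1$ outside $P_1$ with exactly $j$ elements of $P_1$
above it. The terms of the inequality are as follows.
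\begin{itemize}
\item The value $X_1$ is one of these $j$ elements with probability
$\frac j{k+1}$. So $g(x,Y)$ has mean
\[
b_j=\frac{j\,a_{j-1}+(k+1-j)\,a_j}{k+1},
\]
where terms with coefficient zero are omitted.
\item The rank of $X_1$ in $P_1$ is uniform, so $g(X_1,Y)$ has mean $\bar a$.
\item For $2\le s\le n-1$, the value $X_s$ beats all samples outside row~1 with
probability $\frac1{k(n-1)+1}$, independently of their relative order. It always
lies below row~1. So $g(X_s,Y)$ has mean at least $\frac{a_k}{k(n-1)+1}$.
\end{itemize}
With $\theta=\frac{n-2}{k(n-1)+1}$, we conclude that
\begin{equation}\label{eq:b}
b_j\le1-\bar a-\theta a_k\qquad\text{for } 0\le j\le k+1 .
\end{equation}

By the definition of $b_j$, we have $b_{k+1}=a_k$ and
$\sum_{j=0}^{k+1}b_j=(k+2)\bar a$. Take $n=k+3$, so that $\theta=\frac1{k+1}$.
Summing \eqref{eq:b} over $0\le j\le k$ gives
\[
(k+2)\bar a-a_k\le(k+1)(1-\bar a)-a_k ,
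\]
and hence $\rho\le\bar a\le\frac{k+1}{2k+3}$.

For $k\le3$ we use instead the identities
\[
(k+1)\bar a-a_k=
\begin{cases}
b_0, & k=1,\\
\frac12b_0+\frac32b_1, & k=2,\\
b_0+2b_2, & k=3.
\end{cases}
\]
In each case the coefficients on the right are non-negative and sum to $k$. By
\eqref{eq:b},
\[
(2k+1)\rho\le(2k+1)\bar a\le k+(1-k\theta)a_k\le k+\frac{k+1}{k(n-1)+1}.
\]
Letting $n\to\infty$ finishes the proof.
\end{proof}

These theorems do not determine the exact optimum for comparison-based rules
when $k\ge4$. For rules that use the magnitudes of the values, they determine
only the order of the gap to $1/2$. In particular, we do not claim that $1/3$ is
optimal among all single-sample rules.

\section{Fair Prophet Inequalities with Several Hires}\label{sec:multi}

Now let the interviewer hire up to $r\ge2$ candidates. The definitions of IIF and
TIF are unchanged. We assume $n>r$, since otherwise everyone can be hired.
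Theorem~\ref{thm:main} extends directly.

\begin{theorem}\label{thm:copies}
For all $r$ and $k$ there is a comparison-based $k$-sample rule for $r$ hires
that is IIF, TIF and $\frac{rk}{2rk+1}$-competitive.
\end{theorem}

\begin{proof}
Run $r$ copies of Algorithm~\ref{alg:main}, each with its own table (initially
$Y$) and its own marker, with the following changes. Both tests become
$R(\cdot,\cdot)\le rk$, and the $rk+1$ largest entries are leading. A marker
starts open with probability $\frac{rk}{2rk+1}$, and on each leading cell with
probability $\frac1{2rk+1}$. Each arrival is offered to one uniformly random
copy, and only that copy may execute the hiring branch. Every copy executes the
reopening branch when it applies. Each copy hires at most once.

Repeat the proof of Lemma~\ref{lem:stationary} for one copy, giving open states
weight $rk$. A center moves to each of its $k$ leaves with probability
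$\frac1{rk}$ and otherwise stays. It again exchanges weight $1$ with each leaf,
so the distribution of the state is preserved. The choice of the copy that is
offered $i$ is independent of $X_i$ and of the past, and therefore
\[
\Pr[\text{hire } i\mid X_i=x]=\frac{rk}{2rk+1}\cdot\Pr[R(x,Y)\le rk].
\]
This gives both fairness properties, and Lemma~\ref{lem:value} with $h=r$ gives
the ratio.
\end{proof}

For large $r$ a different rule does much better, with a single sample. Tables are
now vectors. Fix an integer $2\le d\le r$ and let $H=\{r-d,\dots,r-1\}$.
Algorithm~\ref{alg:multi} takes as its threshold a sample of random rank. It
replaces samples by arriving values as long as the number of stored entries above
the threshold remains in $H$.

\begin{algorithm}[h]
\caption{Fair single-sample rule for $r$ hires}\label{alg:multi}
\DontPrintSemicolon
$C\gets Y$.\;
Draw $h\in H$ uniformly. Let $j$ be the index with $R(Y_j,Y)=h$, and set
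$\tau\gets Y_j$.\;
\For{$t=1,\dots,n$}{
  $i\gets\pi(t)$; inspect $X_i$.\;
  {\bf Hire} $i$ if $X_i>\tau$ and $R(\tau,C)\le r-2$; otherwise {\bf reject}
  $i$.\;
  \lIf{$i\ne j$ and $R(\tau,C[i\gets X_i])\in H$}{$C_i\gets X_i$}
}
\end{algorithm}

\begin{lemma}\label{lem:multi}
Algorithm~\ref{alg:multi} hires at most $r$ candidates. For all distributions,
all orders, all $i$ and all $x$,
\[
\Pr[\text{hire } i\mid X_i=x]=\frac1d\sum_{h=r-d}^{r-2}\Pr[R(x,Y)\le h].
\]
\end{lemma}

\begin{proof}
At all times $C_j=\tau$ and $R(\tau,C)\in H$. Suppose that a candidate $i\ne j$
is hired. Writing $X_i$ into $C$ raises $R(\tau,C)$ by $0$ or $1$, from a value
at most $r-2$, so the write is performed. The entry is never overwritten
afterwards. At the end, every hired candidate other than $j$ thus owns an entry
of $C$ above $\tau$. There are at most $r-1$ such entries, and hence at most $r$
hires.

Condition on the sets $\{X_i,Y_i\}$ and track the arrangement $(V,C)$ as in
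Lemma~\ref{lem:stationary}. A state is now a triple $(V,C,j)$ with
$R(C_j,C)\in H$. Every arrangement belongs to exactly $d$ states, so the initial
state is uniform. Processing candidate $i$ swaps $V_i$ with $C_i$ if $i\ne j$ and
the result is a state, and does nothing otherwise. This map is an involution on
the set of states, so the state remains uniform.

Remove the conditioning. Just before $i$ arrives, $C$ has the law of $Y$, and
$R(\tau,C)$ is uniform on $H$ and independent of $C$. The pair $(C,\tau)$ at that
moment is independent of $X_i$ and its priority. When $R(\tau,C)=h$, the
inequality $x>\tau$ is equivalent to $R(x,C)\le h$, because $\tau$ is an entry of
$C$. Summing over the values $h\le r-2$ at which hiring is allowed gives the
formula.
\end{proof}

\begin{theorem}\label{thm:multi}
For every $r\ge2$, Algorithm~\ref{alg:multi} with $d=\lceil\sqrt{2r}\,\rceil$ is
a comparison-based single-sample rule that is IIF and TIF, and
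\[
\E[\ALG]\ge\Big(1-\sqrt{\frac2r}-\frac1r\Big)\OPT_r .
\]
\end{theorem}

\begin{proof}
We have $2\le d\le r$ because $2\le\sqrt{2r}\le r$. Both fairness properties
follow from Lemma~\ref{lem:multi}. Combining that lemma with
Lemma~\ref{lem:value} for $k=1$, and using $\OPT_h\ge\frac hr\OPT_r$ for
$h\le r$, we get
\[
\E[\ALG]\ge\frac1d\sum_{h=r-d}^{r-2}\OPT_h
\ge\Big(1-\frac1d\Big)\Big(1-\frac{d+2}{2r}\Big)\OPT_r
\ge\Big(1-\frac1d-\frac{d+1}{2r}\Big)\OPT_r .
\]
Finally, $\frac1d\le\frac1{\sqrt{2r}}$ and
$\frac{d+1}{2r}\le\frac1{\sqrt{2r}}+\frac1r$.
\end{proof}

Every online rule for $r$ hires has ratio at most $1-\Omega(1/\sqrt r)$, even if
it knows the distributions and ignores fairness \cite{HKS07}. The order of the
loss in Theorem~\ref{thm:multi} is therefore optimal.

\end{document}
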